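\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\HH}{\mathcal H}
\newcommand{\txi}{\mathfrak t_\xi}
\newcommand{\SpinC}{\mathrm{Spin}^c}
\newcommand{\CFa}{\widehat{\mathrm{CF}}}
\newcommand{\CFKa}{\widehat{\mathrm{CFK}}}
\newcommand{\CFKm}{\mathrm{CFK}^-}
\newcommand{\HFKa}{\widehat{\mathrm{HFK}}}
\newcommand{\HFKm}{\mathrm{HFK}^-}

\title[Legendrian invariants without common stabilizations]
{Heegaard Floer invariants of Legendrian knots without common stabilizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the Legendrian knot invariants of Lisca,
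Ozsv\'ath, Stipsicz and Szab\'o are well defined. Two open books are compared
by placing their pages in one fiber surface, which is borrowed from a torus
link in the 3--sphere. The proof uses neither Giroux's theorem on common
stabilizations nor its refinement for Legendrian knots.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Honda, Kazez and Mati\'c \cite{HKM} represented the contact invariant of
Ozsv\'ath and Szab\'o \cite{OScont} by an explicit intersection point in a
Heegaard diagram built from an open book. By adding a second basepoint to this
diagram, Lisca, Ozsv\'ath, Stipsicz and Szab\'o \cite{LOSS} obtained
invariants of Legendrian knots in arbitrary closed contact 3--manifolds. In
the standard 3--sphere these recover the grid invariants of \cite{OST}, see
\cite{BVV}. The construction involves several choices, and the main theorem of
\cite{LOSS} says that its outcome is independent of them. This paper gives a
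simpler proof of that theorem.

Recall the setting. All contact structures are positive and cooriented, and
$\F=\mathbb Z/2\mathbb Z$. \emph{Auxiliary data} $D$ for a Legendrian knot
$L\subset (Y,\xi)$ consist of a compatible open book with $L$ on a page and a
basis of arcs adapted to $L$. They determine a cycle $\x(L,D)$ in the knot
Floer complex of $(-Y,L)$, in the summand of the $\SpinC$ structure $\txi$ of
$\xi$ (see Section~\ref{s:prelim}). For an $\F[U]$--module $M$ and $m\in M$,
write $[M,m]$ for the isomorphism class of the pair.

\begin{thm}[{\cite[Theorem~1.1]{LOSS}}]\label{t:main}
For an oriented, null--homologous Legendrian knot $L$ in a closed contact
3--manifold $(Y,\xi)$, the classes
\[
\mathfrak L(L)=\big[\HFKm(-Y,L,\txi),[\x(L,D)]\big],\qquad
\widehat{\mathfrak L}(L)=\big[\HFKa(-Y,L,\txi),[\x(L,D)]\big]
\]
are the same for all auxiliary data $D$. They are invariants of the Legendrian
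isotopy class of $L$.
\end{thm}

The original proof connects two choices of $D$ by elementary moves. It needs a
refinement of Giroux's common stabilization theorem in which each stabilizing
curve meets $L$ at most once, a theorem connecting adapted bases by restricted
arc slides, and a verification for each kind of move. The later descriptions
by braids \cite{BVV} and by sutured Floer homology \cite{SV,Golla,EVZ} also
rest on Giroux's theorem or on its relative version \cite{HKMsut}. That
theorem \cite{Giroux} is by far the deepest contact--geometric ingredient; see
\cite{BHH,LSV} for complete proofs.

We connect neither the open books nor the bases, and use two observations
instead. First, if one fiber surface $R$ is a subsurface of another, $S$, then
the class of $S$ is either the class of $R$ or zero. Moreover, the second case
can be excluded by a computation made after cutting the manifold along $R$ and
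regluing it (Proposition~\ref{p:nested}). Second, the pages $R_0,R_1$ of any
two choices of $D$ lie in one fiber surface $S$ which, after a regluing along
$R_0$, becomes the fiber of a torus link in $S^3$
(Proposition~\ref{p:common}). Torus links have nonzero contact class. So the
class of $R_0$ equals that of $S$, which is that of $R_1$ or zero. The theorem
follows by symmetry.

\begin{remarks}
{\bf (a)} Describing an invariant as the image of the generator of a rank one
homology group is an idea of \cite{OScont}, applied to transverse knots in
\cite{BVV}. The diagrams and subcomplexes of Section~\ref{s:inv} are variants
of those in \cite{HKMsut}, and are closest to those used by Binns and Wan
\cite{BW} for non--fibered knots. Embedding a surface in the fiber of a torus
link is Rudolph's method \cite{Rudolph}; it was brought into Floer homology by
Livingston \cite{Livingston} and Hedden \cite{Hedden}. What is new, to our
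knowledge, is the use of regluing to apply this method in an arbitrary contact
manifold, together with the symmetry argument.

\noindent{\bf (b)} With $L$ and its basepoint omitted, the same proof shows,
again without Giroux's stabilization theorem, that the contact invariant of
$(Y,\xi)$ is well defined up to isomorphism.
\end{remarks}

Section~\ref{s:prelim} fixes the definitions and states the results we quote.
Section~\ref{s:inv} proves the two propositions and Theorem~\ref{t:main}.
Section~\ref{s:example} works out the example of a single stabilization.

\section{Preliminaries}\label{s:prelim}

Besides the topological invariance of knot Floer homology, we rely on the
following facts, which are made precise below.
\begin{itemize}
\item Every Legendrian knot lies on a page of a compatible open book, and an
open book has exactly one compatible contact structure up to isotopy.
\item Legendrian ribbons in the standard $S^3$ are quasipositive surfaces.
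\item The open book of a positive torus link has nonzero contact class.
\end{itemize}

\subsection{Open books and contact structures}

An open book with page $S$ and monodromy $h$ presents $Y$ as a quotient of
$S\times[-2,2]$: the point $(p,2)$ is glued to $(h(p),-2)$, and the segments
over $\partial S$ are collapsed. We write $t$ for the second coordinate and
call $S=S\times\{0\}$ a \emph{fiber surface}. It determines the open book up
to isotopy. We use the same letter for a page and for the isotopic surface
obtained by removing a collar of its boundary.

Let $R\subset S$ be a subsurface and $g$ a diffeomorphism of $R$ which is the
identity near $\partial R$. Cutting $Y$ along $R$ and regluing by $g$ gives a
manifold in which $S$ is a fiber surface with monodromy $h\circ g$. We call
this \emph{regluing along $R$}.

The open book is \emph{compatible} with $\xi$ if $\xi=\ker\eta$, where
$d\eta>0$ on the pages and $\eta>0$ on the binding. A \emph{basis} of $S$ is a
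set of disjoint proper arcs $a_1,\dots,a_n$ cutting $S$ into a disk. It is
\emph{adapted} to a simple closed curve $L\subset S$ if $L$ crosses $a_1$ once
and misses the other arcs.

Auxiliary data always exist. Giroux's construction of open books
\cite[Corollary~4.23]{Etnyre} puts $L$ on a compatible page $S$ as a
homologically nontrivial curve. Every component of $S\setminus L$ then meets
$\partial S$, so $S$ is an annulus around $L$ with bands attached. An arc
across the annulus and the cocores of the bands form an adapted basis.

A \emph{Legendrian rose} is a wedge of Legendrian loops, its \emph{petals},
whose ends leave the vertex in distinct directions. Its \emph{ribbon} consists
of a small disk tangent to $\xi$ at the vertex and a band along each petal
following the contact framing. The cocores of the bands form the \emph{dual
basis}. A Legendrian isotopy of the rose changes the ribbon and its basis by
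an isotopy. The next lemma is a standard form of Legendrian realization;
compare \cite[Section~2.2]{LOSS}.

\begin{lem}\label{l:model}
Let $D$ be auxiliary data for $L$, with page $R$. There is a Liouville form
$\lambda$ on $R$, with Liouville field $Z$ pointing outward along
$\partial R$, such that for every large constant $K$ the following hold after
an isotopy of $D$ preserving $L$.
\begin{enumerate}
\item $\xi$ is the kernel of a compatible form which equals $\lambda+K\,dt$ on
$W=R\times[-1,1]$.
\item The backward flow of $Z$ shrinks $R$ onto a rose $G$ which has $L$ as a
petal. The field $Z$ is tangent to $G$ and to the arcs $a_i$, and is radial
near the vertex.
\item $G$ is Legendrian, and $R$ with its basis is isotopic to the ribbon of
$G$ with the dual basis.
\end{enumerate}
\end{lem}

\begin{proof}
Decompose $R$ into one 0--handle and 1--handles with cocores $a_i$, in such a
way that $L$ is the core of the first 1--handle together with a diameter of
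the 0--handle. Weinstein's model forms on the handles give a form $\lambda$
satisfying (2), with $G$ the union of the radially extended cores. Since $G$
is tangent to $Z$, the form $\lambda$ vanishes on it.

For large $K$, the construction of Thurston and Winkelnkemper \cite{TW} gives
a compatible form $\eta_1$ equal to $\lambda_t+K\,dt$ away from the binding.
Here $\lambda_t=\lambda$ for $t\le1$, and $\lambda_t$ interpolates between
$\lambda$ and $h^*\lambda$ for $1\le t\le2$. Let $\eta_0$ be a compatible form
for $\xi$. The proof that compatible contact structures are unique
\cite[Proposition~3.18]{Etnyre} joins $\eta_0$ to $\eta_1$ through contact
forms of the shape $(1-s)\eta_0+s\eta_1+f\,dt$, with $f$ a function. All of
these vanish on $L$, so the isotopy given by Gray's theorem preserves $L$.
Pulling $D$ back by it gives (1). Finally, $\partial_t$ is transverse to both
$R$ and $\xi$, so they frame $G$ in the same way. This gives (3).
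\end{proof}

\subsection{Heegaard Floer homology and the Legendrian cycle}

Let $S\subset Y$ be any fiber surface with a basis. Following \cite{HKM}, move
the ends of $a_i$ slightly in the positive direction of $\partial S$ to get an
arc $b_i$ crossing $a_i$ at one point $x_i$. The arcs $a_i,b_i$ divide $S$
into a large disk, where we put the basepoint $z$, and two thin
\emph{half--strips} at each $x_i$. The curves
\[
\alpha_i=\partial(a_i\times[-2,0]),\qquad \beta_i=\partial(b_i\times[0,2])
\]
on $\Sigma=S\times\{0\}\cup -S\times\{-2\}$ form a Heegaard diagram $\HH(S)$
of $Y$. On the second page they are $a_i$ and $h(b_i)$. Put
$\x_S=(x_1,\dots,x_n)$.

If the basis is adapted to $L$, we put a second basepoint $w$ in that
half--strip at $x_1$ for which $(\Sigma,\beta,\alpha,w,z)$ represents the
oriented knot $L\subset -Y$. The choice depends only on the orientations of
$L$ and $S$. Let $C(S)=\CFKm(\Sigma,\beta,\alpha,w,z)$ be the complex over
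$\F[U]$ counting disks with $n_z=0$, weighted by $U^{n_w}$ \cite{OSknot}.
Setting $U=0$ gives $\CFKa(-Y,L)$, and setting $U=1$ gives $\CFa(-Y)$. We use
the cylindrical formulation of \cite{Lipshitz}.

Because only domains with $n_z=0$ are counted, weak admissibility suffices.
Lemma~\ref{l:sub} will show that it holds, and that $\x_S$ is a cycle, for
every representative of $h$. This includes the strongly admissible choices
made in \cite{LOSS}. When $S$ is the page of auxiliary data $D$, the cycle
$\x(L,D)$ is $\x_S$ by definition, and its $\SpinC$ structure is $\txi$
\cite{OScont,HKM}.

\subsection{Torus links}

The following is a form of a theorem of Rudolph \cite{Rudolph}.

\begin{lem}\label{l:torus}
The ribbon of a Legendrian rose in $(S^3,\xi_{st})$ can be enlarged to the
fiber surface of a positive torus link by attaching bands.
\end{lem}

\begin{proof}
By Baader and Ishikawa \cite[Theorem~2.2]{BI}, the ribbon is quasipositive.
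That is, it is isotopic to the surface made of $k$ parallel disks and one band
for each letter of a word, say of length $m$, in the braids
$\sigma_{i,j}=(\sigma_i\cdots\sigma_{j-2})\sigma_{j-1}
(\sigma_i\cdots\sigma_{j-2})^{-1}$. The braid
$\delta=\sigma_1\cdots\sigma_{k-1}$ satisfies
\[
\delta=(\sigma_1\cdots\sigma_{i-1})\,\sigma_{i,j}\,
(\sigma_i\cdots\sigma_{j-2})(\sigma_j\cdots\sigma_{k-1}).
\]
Replace each letter $\sigma_{i,j}$ by this word of $k-1$ letters. This adds
bands, and produces a Seifert surface with $k$ disks and $m(k-1)$ bands for
the closure of $\delta^m$, the $(k,m)$ torus link. The surface has the Euler
characteristic of the fiber, and hence is isotopic to it.
\end{proof}

\begin{thm}[\cite{OScont,HKM}]\label{t:torus}
If $S\subset S^3$ is the fiber surface of a positive torus link, with any
basis, then $\x_S$ is not a boundary in $\CFa(-S^3)$.
\end{thm}

Indeed, $\x_S$ represents the contact invariant of $(S^3,\xi_{st})$. This case
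does not depend on Giroux's stabilization theorem. The surface $S$ is a
plumbing of positive Hopf bands, and the nonvanishing of $[\x_S]$ is preserved
by a change of basis \cite[Section~3.4]{HKM} and by such plumbings
(\cite[Section~3]{HKMsut}, or Section~\ref{s:example} below).

\section{Invariance of the Legendrian classes}\label{s:inv}

\subsection*{Nested fiber surfaces}

Fix a fiber surface $R\subset Y$ with a basis $a_1,\dots,a_n$ adapted to $L$,
and with basepoints $z,w$ as above. No contact structure is involved in this
subsection. We say that a Heegaard diagram $(\Sigma,\alpha,\beta)$ of $Y$
\emph{contains $R$} if $R$ is an oriented subsurface of $\Sigma$, if
$\alpha_i\cap R=a_i$ and $\beta_i\cap R=b_i$ for $i\le n$, and if the other
curves miss $R$. We call these other curves \emph{free}.

\begin{lem}\label{l:moves}
Any two diagrams containing $R$ are related by isotopies of $Y$ fixing $R$ and
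by Heegaard moves supported outside $R$.
\end{lem}

\begin{proof}
Cut the $\alpha$--handlebody along the disks bounded by the free
$\alpha$--curves. The remaining disks meet $R$ in a basis, so the result is a
product $R\times I$. The same holds for $\beta$. Hence the closure of
$\Sigma\setminus R$, with the free curves, is a sutured Heegaard diagram of
$Y$ cut along $R$. Any two such diagrams are related by isotopies, handleslides
and (de)stabilizations, by the Reidemeister--Singer theorem for sutured
manifolds (\cite[Proposition~2.15]{Juhasz}, \cite[Section~2]{JTZ}).

It remains to follow the arcs $\alpha_i\setminus R$ for $i\le n$; the
$\beta$--curves are treated in the same way. Compress $\Sigma\setminus R$
along the free $\alpha$--curves. In the resulting parallel copy of $R$, the
arc $\alpha_i\setminus R$ is homotopic, and hence isotopic, to $a_i$ relative
to its ends. Moving it across a compressing disk is a handleslide over a free
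curve. Thus the free curves determine these arcs up to moves outside $R$. The
same moves take the arcs off the support of a handleslide or (de)stabilization
of the free curves, since that support becomes a disk after compression. So we
can first match the surfaces and the free curves, and then the arcs.
\end{proof}

In a diagram containing $R$, let $\widehat C_R$ be the $\F$--span of the
generators which include all of $x_1,\dots,x_n$, and put
$C_R=\widehat C_R\otimes\F[U]$.

\begin{lem}\label{l:sub}
A diagram containing $R$ is weakly admissible, and $C_R$ is a subcomplex of
its knot Floer complex. The differential of $C_R$ counts only domains which
vanish on $R$; in particular it preserves $\widehat C_R$. The complexes of any
two such diagrams are related by a homotopy equivalence which restricts to a
homotopy equivalence of the subcomplexes $C_R$.
\end{lem}

\begin{proof}
Two opposite quadrants at $x_i$ lie in the region of $z$. With the curves in
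the order $(\beta,\alpha)$, the other two, the half--strips, are those through
which a disk arrives at $x_i$ \cite[Section~3.1]{HKM}. So if a domain from
$\y$ to $\y'$ has $n_z=0$ and multiplicities $p_i,q_i$ in these half--strips,
then
\begin{equation}\label{e:corner}
p_i+q_i=\epsilon_i(\y')-\epsilon_i(\y),
\end{equation}
where $\epsilon_i(\y)$ is $1$ if $x_i\in\y$ and $0$ otherwise. If the domain
is nonnegative and $\y\in C_R$, it follows that $\y'\in C_R$ and that the
domain vanishes on $R$, hence at $w$. Likewise, a nonnegative periodic domain
with $n_z=0$ vanishes on $R$. Its homology class then comes from
$H_2(Y\setminus R)=0$, so the domain is zero. This proves the first two
sentences.

For the last, we apply the usual proof of invariance
\cite{OSclosed,OSknot,Lipshitz} to the moves of Lemma~\ref{l:moves}.
Stabilizations can be made in the region of $z$, where they give isomorphisms
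of complexes respecting $C_R$. For isotopies, handleslides and changes of
almost complex structure, all the maps and homotopies in that proof count
polygons with nonnegative domains and $n_z=0$. One family of curves stays
fixed, and we draw the copies of the other family parallel and disjoint inside
$R$. Equation~\eqref{e:corner} only records the endpoints of the boundary of
the domain along the fixed arc through $x_i$, so it holds for these polygons
too. As above, it gives the admissibility of the multi--diagrams, and shows
that all the maps and homotopies preserve $C_R$. The proof of invariance
therefore applies to the subcomplexes as well.
\end{proof}

For surfaces with bases, write $R\le S$ if $R\subset S$, the basis of $R$ is
part of the basis of $S$, and the remaining arcs $a_j,b_j$ of $S$ miss $R$. We
use the same basepoints for both surfaces.

\begin{prop}\label{p:nested}
If $R\le S$ are fiber surfaces in $Y$, there is a homotopy equivalence
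$\Phi\colon C(S)\to C(R)$ with $\Phi(\x_S)\in\{0,\x_R\}$. If some regluing
along $R$ gives a manifold $Y'$ such that $\x_S$ is not a boundary in
$\CFa(-Y')$, then $\Phi(\x_S)=\x_R$.
\end{prop}

\begin{proof}
Both $\HH(S)$ and $\HH(R)$ contain $R$, and in $\HH(R)$ the subcomplex $C_R$
is $\F[U]\cdot\x_R$. Let $\Phi$ be given by Lemma~\ref{l:sub}. From now on
$\widehat C_R$ refers to $\HH(S)$. Then $\Phi$ induces an isomorphism
\[
H_*(\widehat C_R)\otimes\F[U]\longrightarrow\F[U]\cdot\x_R ,
\]
so $H_*(\widehat C_R)=\F$. If the cycle $\x_S$ is a boundary in
$\widehat C_R$, then $\Phi(\x_S)=0$. Otherwise it generates the left--hand
side, and $\Phi(\x_S)=\x_R$ because $1$ is the only unit of $\F[U]$.

A regluing along $R$ replaces the monodromy $h$ of $S$ by $h\circ g$, with $g$
supported in $R$. In $\HH(S)$ this changes only $\beta_1,\dots,\beta_n$, and
only outside $S$. It does not change the complex $\widehat C_R$. To see this,
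take the almost complex structure to be split over $S$. A holomorphic curve
counted in $\widehat C_R$ has a domain vanishing on $R$. By the open mapping
theorem, it consists of trivial strips over $x_1,\dots,x_n$ and components
with boundary on the free curves, and these are unaffected. Thus
$\widehat C_R$ is also a subcomplex of $\CFa(-Y')$. If $\x_S$ is not a
boundary there, it is not a boundary in $\widehat C_R$.
\end{proof}

\subsection*{A common fiber surface}

\begin{prop}\label{p:common}
Let $R_0,R_1$ be the pages, with their bases, of two choices of auxiliary data
for $L$. After isotopies of $R_0$ and $R_1$ preserving $L$, there is a fiber
surface $S\subset Y$ with $R_0\le S$ and $R_1\le S$, such that some regluing
along $R_0$ turns $S$ into the fiber of a positive torus link in $S^3$.
\end{prop}

\begin{proof}
Lemma~\ref{l:model} presents $R_0$ and $R_1$ as the ribbons of Legendrian
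roses $G_0$ and $G_1$, each having $L$ as a petal. Below, the symbols
$R,h,\lambda,Z,K,W$ all refer to $R_0$.

\emph{A regluing which gives $S^3$.} Any connected surface with boundary can
be built from a disk by plumbing annuli. So we can choose $g$ such that
$(R,h\circ g)$ is a plumbing of positive Hopf bands, which is an open book
compatible with $(S^3,\xi_{st})$ \cite{Torisu}. Cut $Y$ along $R\times\{1\}$
and reglue by $g$. On $R\times[\frac12,1]$, replace $\lambda$ by an
interpolation between $\lambda$ and $g^*\lambda$. If $K$ was chosen large
enough, the new form is contact and compatible with $(R,h\circ g)$. Thus
$(S^3,\xi_{st})$ is obtained from $(Y,\xi)$ by a change supported in
$R\times[\frac12,1]$.

\emph{One rose containing both.} Slide the vertex of $G_1$ along $L$ to the
vertex $v$ of $G_0$, using a contact isotopy which preserves $L$. Perturb the
other petals of $G_1$ by a small Legendrian isotopy so that, near $v$, they
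follow trajectories of $Z$ in $R\times\{0\}$ not contained in $G_0$. By
general position we may assume that they meet $G_0$ only at $v$. Then
$G=G_0\cup G_1$ is a Legendrian rose.

\emph{Moving the rose away from the change.} The field $Z+t\,\partial_t$ is a
contact vector field on $W$ and points outward along $\partial W$. Extend it
to a contact vector field on $Y$, with flow $\psi_s$. The flow preserves $G_0$
and $L$, and $\psi_{-s}(W)$ shrinks onto $G_0$ as $s\to\infty$. So for large
$s$ the set $G\cap\psi_{-s}(W)$ consists of $G_0$ and initial segments of the
trajectories just chosen. Replace $G$ by $\psi_s(G)$. Now $G\cap W$ consists
of $G_0$ and trajectories of $Z$ running from $v$ to $\partial R$ in
$R\times\{0\}$. These trajectories miss the arcs $a_i$.

Let $Q$ be the union of $R\times\{0\}$ with bands along the arcs of
$G\setminus W$, following the contact framing. Add the cocores of these bands
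to the basis of $R$. Up to isotopy, $Q$ is the ribbon of $G$ with the dual
basis. We have $R_0\le Q$. Cutting $Q$ along the arcs dual to the petals not
in $G_1$ leaves the ribbon of $G_1$, so after an isotopy $R_1\le Q$ as well.

\emph{The fiber surface.} Since $Q\cap W=R\times\{0\}$, the change in the
first step does not touch $Q$. Hence $Q$ is also the ribbon of a Legendrian
rose in $(S^3,\xi_{st})$. By Lemma~\ref{l:torus}, attaching bands to $Q$ in
$S^3$ gives the fiber $S$ of a positive torus link. Slide the feet of these
bands off the arcs of $Q$ and add their cocores to the basis, so that
$Q\le S$. The product $R\times(0,1]$ is disjoint from $Q$, so topologically we
may regard the regluing as taking place along $R\times\{0\}=R_0$. Undoing it
turns $S$ into a fiber surface in $Y$ which contains $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $R_0,R_1$ be the pages of two choices of auxiliary data, and take $S$ from
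Proposition~\ref{p:common}. Proposition~\ref{p:nested} and
Theorem~\ref{t:torus} give homotopy equivalences
$\Phi_i\colon C(S)\to C(R_i)$ with
\[
\Phi_0(\x_S)=\x_{R_0},\qquad \Phi_1(\x_S)\in\{0,\x_{R_1}\}.
\]
So there is a homotopy equivalence $\Psi\colon C(R_0)\to C(R_1)$ such that
$\Psi_*[\x_{R_0}]$ is $0$ or $[\x_{R_1}]$. If $[\x_{R_0}]\ne0$, it must be
$[\x_{R_1}]$, because $\Psi_*$ is injective. If $[\x_{R_1}]\neq0$, we exchange
the roles of $R_0$ and $R_1$. If both classes vanish, then
$\Psi_*[\x_{R_0}]=[\x_{R_1}]$ trivially.

In every case, some homotopy equivalence over $\F[U]$ takes $[\x_{R_0}]$ to
$[\x_{R_1}]$. It is induced by Heegaard moves and isotopies of $Y$ preserving
$L$, so it respects the splitting by $\SpinC$ structures. This shows that
$\mathfrak L(L)$ is independent of the data. Setting $U=0$ in the same
equivalence does so for $\widehat{\mathfrak L}(L)$.

Finally, a Legendrian isotopy from $L$ to $L'$ extends to a contact isotopy of
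$Y$. This carries auxiliary data for $L$ to auxiliary data for $L'$, and
identifies the two diagrams together with their cycles.
\end{proof}

\section{An example}\label{s:example}

Both values in Proposition~\ref{p:nested} occur. Let $S$ be a stabilization of
$R$: attach a band with cocore $a_{n+1}$, and follow the monodromy by a Dehn
twist along a curve $\gamma$ crossing $a_{n+1}$ once. Then $R\le S$. The only
free curves of $\HH(S)$ are $\alpha_{n+1}$ and $\beta_{n+1}$, and they meet as
in the diagram of a Hopf band \cite[Section~3.1]{HKM}.

If the twist is left--handed, they meet in three points and there is a bigon
into $x_{n+1}$. Then $\x_S$ is a boundary in $\widehat C_R$, and
$\Phi(\x_S)=0$. If the twist is right--handed, they meet only in $x_{n+1}$.
Then $\x_S$ spans $\widehat C_R$, and $\Phi(\x_S)=\x_R$, however $\gamma$
meets $L$ and the basis. This computation uses only Lemmas~\ref{l:moves}
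and~\ref{l:sub}. With $L$ and $w$ omitted, it is the plumbing step mentioned
after Theorem~\ref{t:torus}.

\end{document}
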